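\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^N}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}_V}
\newcommand{\A}{\mathcal{A}}

\title[Logarithmic Choquard equations: a short proof]{A short existence proof for quasilinear logarithmic Choquard equations with exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Bucur, Cassani and Tarsi gives a mountain pass solution of the $N$-Laplacian Choquard equation in $\Rn$ with logarithmic kernel, periodic potential and critical exponential nonlinearity. We give a short proof, which rests on the unweighted Moser inequality and the mountain pass theorem. It needs no Hardy--Littlewood--Sobolev inequality, no concentration-compactness and no approximation of the kernel. The underlying $\log$-weighted Pohozaev--Trudinger inequality follows from a cut-off argument, which also gives the sharp exponent conjectured by those authors.
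\end{abstract}
\maketitle

\section{Introduction and main results}

\noindent Let $N\ge2$, and let $F(s)=\int_0^sf$. The Schr\"odinger--Poisson system
\[
\begin{cases}
-\Delta_Nu+V(x)|u|^{N-2}u=f(u)v,\\
(-\Delta)^{N/2}v=F(u),
\end{cases}
\qquad x\in\Rn,
\]
reduces, when its second equation is solved by convolution with
\[
I_N(x)=\frac1{\gamma_N}\log\frac1{|x|},\qquad \gamma_N=2^{N-1}\pi^{N/2}\,\Gamma(N/2),
\]
to the Choquard equation
\begin{equation}\label{main}
-\Delta_Nu+V|u|^{N-2}u=(I_N*F(u))f(u)\qquad\text{in }\Rn .
\end{equation}
The kernel changes sign and is unbounded at infinity, and $f$ may grow exponentially.

For $N=2$ and power nonlinearities, a variational theory in a $\log$-weighted space was developed by Stubbe \cite{S} and by Cingolani and Weth \cite{CW}. Cassani and Tarsi \cite{CT} reached critical exponential growth in the plane, and Bucur, Cassani and Tarsi \cite{BCT} did so in higher dimensions. A second method \cite{LRTZ} solves a family of problems with power kernels and then passes to the limit. It was applied to \eqref{main} in \cite{CDL}, for $N=2$, $V\equiv1$ and radial functions, and to a zero mass problem in \cite{R}. Our purpose is to give a short and complete proof of the main results of \cite{BCT}.

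\medskip

\noindent Write $N'=N/(N-1)$, let $\omega$ be the area of the unit sphere of $\Rn$, and let $\alpha_N=N\omega^{1/(N-1)}$. The hypotheses are the following.
\begin{itemize}
\item[$(V)$] $V$ is continuous, $\Z^N$-periodic and $V\ge V_0>0$.
\smallskip
\item[$(f_1)$] $f$ is differentiable, $f\ge0$, and $f=0$ on $(-\infty,0]$. For some $p>0$ and $q>N$, one has $f(s)\le Cs^pe^{\alpha_Ns^{N'}}$ as $s\to+\infty$ and $f(s)\asymp s^{q-1}$ as $s\to0^+$.
\smallskip
\item[$(f_2)$] For some $C,\delta>0$, $\ \frac{N-2}N+\delta\le Ff'/f^2\le C$ on $(0,\infty)$. In particular $f$ does not vanish there.
\smallskip
\item[$(f_3)$] $F(s)f'(s)/f^2(s)\to1$ as $s\to+\infty$.
\smallskip
\item[$(f_4)$] $\displaystyle\liminf_{s\to+\infty}s^{1+N'}f(s)F(s)e^{-2\alpha_Ns^{N'}}>\inf_{0<\rho\le1/2}\nu_\rho$, where
\[
\nu_\rho=\frac{N^2\gamma_N}{\omega^{1+N'}\rho^{2N}}\,e^{2N'a_\rho},\qquad a_\rho=\frac{N!}{N^{N+1}}\,\rho^N\sup_{B_\rho}V .
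\]
\end{itemize}

\noindent Set $w(x)=\log(e+|x|)$ and
\[
\|u\|_V^N=\int|\nabla u|^N+V|u|^N,\qquad \|u\|_w^N=\int|\nabla u|^N+w|u|^N .
\]
Integrals are over $\Rn$ unless otherwise indicated. We work in the Banach space
\[
X=W^{1,N}(\Rn)\cap L^q(w\,dx),\qquad \|u\|_X=\|u\|_V+\|u\|_{L^q(w\,dx)} .
\]
Up to an equivalent norm, this is the space $W^{1,N}_VL^q_{w_0}(\Rn)$ of \cite{BCT}, where $w_0=\log(1+|x|)$. Indeed $w_0\le w\le1+w_0$, $W^{1,N}\subset L^q$, and $C_c^\infty$ is dense in $X$ by cut-off and mollification. The energy of \eqref{main} is
\[
\I(u)=\frac1N\|u\|_V^N-\frac12\int\Phi_uF(u),\qquad \Phi_u=I_N*F(u),
\]
and its mountain pass level is
\[
m_V=\inf_{\gamma\in\Gamma}\max_{t\in[0,1]}\I(\gamma(t)),\qquad
\Gamma=\{\gamma\in C([0,1],X):\gamma(0)=0,\ \I(\gamma(1))<0\}.
\]
Paths of class $C^1$ give the same level, by uniform approximation.

\begin{theorem}\label{thmA}
Let $\phi_N(t)=e^t-\sum_{j=0}^{N-2}t^j/j!$. Then
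\begin{equation}\label{wM}
\sup_{\|u\|_w\le1}\int\phi_N\big(\alpha_N|u|^{N'}\big)\,w<\infty .
\end{equation}
Moreover, for all $q\ge N$, $\alpha>0$ and $u\in W^{1,N}(\Rn)\cap L^q(w\,dx)$,
\begin{equation}\label{wT}
\int|u|^qe^{\alpha|u|^{N'}}w<\infty .
\end{equation}
\end{theorem}

\noindent Since $\phi_N(t)\le t^{N-1}e^t$, this contains the Orlicz embedding \cite[Theorem 1.1]{BCT}. There \eqref{wM} is proved with the smaller exponent $\alpha_N(\frac N{N+1})^{1/(N-1)}$, and the value $\alpha_N$ is conjectured. For $N=2$ the sharp inequality is due to Tarsi \cite{T}. The existence theorem \cite[Theorem 1.2]{BCT} takes the following form.

\begin{theorem}\label{thmB}
Assume $(V)$ and $(f_1)$--$(f_4)$. Then $\I\in C^1(X)$, and there is a nonnegative $u\in X$ with
\[
\I'(u)=0,\qquad \I(u)=m_V\in(0,1/N).
\]
Thus \eqref{main} has a nontrivial mountain pass solution of finite energy in $W^{1,N}_VL^q_{w_0}(\Rn)$.
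\end{theorem}

\begin{remark}
Our hypotheses differ in two places from the text of the arXiv version of \cite{BCT}. There $f(s)\asymp s^{q-1}$ is printed with $s\to+\infty$. This is a misprint: it would contradict $(f_4)$, and the condition is used at the origin, as in \cite{CT}. Also, the threshold in $(f_4)$ is printed as the supremum over $\rho\le1/2$ of a quantity larger than $2\nu_\rho$. Our $(f_4)$ is the weaker assumption, even if that supremum, which is infinite, is read as an infimum.
\end{remark}

\subsection*{Overview}
Section \ref{prelim} states the two results that we quote, together with elementary facts on $f$ and $I_N$. Apart from these two results we use only textbook analysis. In Section \ref{weighted} we prove Theorem \ref{thmA} by applying the unweighted inequality outside $B_R$ and integrating in $dR/R$. This replaces the change of variables of \cite{CT,BCT}.

Section \ref{var} proves Theorem \ref{thmB}, including the regularity, boundedness and convergence statements for which \cite{BCT} refers to \cite{CT}. There are three main simplifications.
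\begin{itemize}
\item The function $fF/s^{N-1}$ is monotone. Hence $m_V<1/N$ follows from one evaluation of $(f_4)$, with no asymptotic study of maximum points.
\item The energy bounds an average of $w*F(u_n)$. A point where this function does not exceed its average provides both the translation and the weighted bound. Lions' lemma is not needed.
\item After translation, $\Phi_{u_n}$ is comparable to $-w$ outside a fixed ball. One test function then gives strong convergence in $X$, so no weak limit has to be identified in the $N$-Laplacian or in the nonlocal term.
\end{itemize}

Several ideas are borrowed. The test function $F(u)/f(u)$, and its use to gain integrability below the level $1/N$, come from \cite{CT,BCT}. The splitting of the kernel follows \cite{S,CW}. Compactness of Cerami sequences up to translations, and the way the Cerami factor compensates for translating the weight, were found in \cite{CW} for power nonlinearities. Level estimates by Moser's functions \cite{M} are classical \cite{dFMR}, and a comparison with a function of one variable also appears in \cite{CDL}. Truncation at a fixed height is used as in \cite{LL}, and dominated subsequences as in \cite{dOMS}.

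\section{On the nonlinearity and the logarithmic kernel}\label{prelim}

\noindent We write $u^\pm=\max\{\pm u,0\}$ and $\Psi(s)=\phi_N(\alpha_N|s|^{N'})$. The letter $C$ denotes positive constants whose value may vary. These are the two quoted results.

\begin{proposition}[{Li--Ruf \cite[Theorem 1.1]{LR}}]\label{LiRuf}
There is $d_N<\infty$ such that $\int\Psi(u)\le d_N$ for all $u\in W^{1,N}(\Rn)$ with $\|\nabla u\|_N^N+\|u\|_N^N\le1$.
\end{proposition}

\begin{proposition}[{Mountain pass theorem \cite[Chapter IV, \S1]{E}}]\label{MPT}
Let $J$ be a $C^1$ functional on a Banach space, and let $c=\inf_\gamma\max_tJ(\gamma(t))$, over the continuous paths from $0$ to a given point $\bar u$. If $c>\max\{J(0),J(\bar u)\}$, then there is a Cerami sequence at level $c$, that is,
\[
J(u_n)\to c,\qquad (1+\|u_n\|)\,\|J'(u_n)\|\to0 .
\]
\end{proposition}

\noindent Applying Proposition \ref{LiRuf} to $u(\lambda\,\cdot)$, with $\lambda^N=\|u\|_N^N/(1-\|\nabla u\|_N^N)$, gives its known scale invariant form (see \cite{CST,LLZ}):
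\begin{equation}\label{LR}
\int\Psi(u)\le\frac{d_N\|u\|_N^N}{1-\|\nabla u\|_N^N}\qquad\text{if }\|\nabla u\|_N<1 .
\end{equation}
By comparing growth at infinity, we also have, for $k,M>0$ and $\alpha<\alpha_Nk^{N'}$,
\begin{equation}\label{trunc}
s^qe^{\alpha s^{N'}}\le C\big[s^q+\Psi\big(k(s-M)^+\big)\big],\qquad s\ge0 .
\end{equation}

\begin{lemma}\label{lemf}
Assume $(f_1)$--$(f_4)$. Let $h=F/f$ on $(0,\infty)$ and $h=0$ on $(-\infty,0]$.
\begin{itemize}
\item[$(i)$] $f$ is nondecreasing, and for every $\alpha>\alpha_N$ there is $C$ such that
\begin{equation}\label{growth}
C^{-1}s^q\le F(s)\le sf(s)\le Cs^qe^{\alpha s^{N'}},\qquad s\ge0 .
\end{equation}
\item[$(ii)$] $h$ is Lipschitz, and $h'(s)\to0$ as $s\to+\infty$. For $s>0$, both $h'(s)$ and $h(s)/s$ are at most $\frac2N-\delta$.
\item[$(iii)$] $f(s)F(s)/s^{N-1}$ is nondecreasing on $(0,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
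By $(f_2)$, $f'>0$ on $(0,\infty)$, so $F\le sf$. Then $sf^2\ge fF$ and $(f_4)$ show that $f$ grows faster than any power. Together with $(f_1)$, this gives \eqref{growth}. Next, $0\le h(s)\le s$ and $h'=1-Ff'/f^2$ for $s>0$, so $(ii)$ follows from $(f_2)$ and $(f_3)$. Finally,
\[
\frac{s(fF)'}{fF}=\frac sh\,(2-h')\ge\frac N2\Big(2-\frac2N\Big)=N-1 .\qedhere
\]
\end{proof}

\noindent The weight $w$ is even, $w\ge1$, and
\begin{equation}\label{sub}
w(x+y)\le w(x)+w(y)\le2w(x)w(y).
\end{equation}

\begin{lemma}\label{lemK}
Let $r>1$ and $0\le g\in L^1(w\,dx)\cap L^r(\Rn)$. At every point of $\Rn$,
\begin{gather}
0\le\gamma_NI_N*g+w*g\le C_r(\|g\|_1+\|g\|_r),\label{K1}\\
\big|\,w*g-\|g\|_1w\,\big|\le\int gw .\label{K2}
\end{gather}
Moreover $|I_N|*g\le Cw$, with $C$ depending on $g$.
\end{lemma}

\begin{proof}
We have $\gamma_NI_N=K-w$, where $K(x)=\log(1+e/|x|)$. The function $K$ is positive, bounded outside $B_1$, and belongs to $L^{r/(r-1)}(B_1)$. So \eqref{K1} is H\"older's inequality. By \eqref{sub}, $|w(x-y)-w(x)|\le w(y)$, which gives \eqref{K2}. The last claim follows from $\gamma_N|I_N|\le K+w$.
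\end{proof}

\section{The sharp \texorpdfstring{$\log$}{log}-weighted Pohozaev--Trudinger inequality}\label{weighted}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $0<\|u\|_w\le1$ and $\tau=\int|u|^Nw$. Then $\|u\|_N^N\le\tau$ and $\|\nabla u\|_N^N\le1-\tau$. For $R\ge2N$ set
\[
\zeta(x)=\min\{1,(2-|x|/R)^+\},\qquad \eta=1-\zeta^N .
\]
As $\eta+\zeta^N=1$, H\"older's inequality for sums of two terms gives an analogue of the IMS localization estimate:
\[
|\nabla(\eta u)|^N\le\Big(\eta|\nabla u|+\zeta^{N-1}\frac NR|u|\Big)^N\le\eta|\nabla u|^N+\Big(\frac NR\Big)^N|u|^N .
\]
Hence $\|\nabla(\eta u)\|_N^N\le1-\tau/2$. Since $\eta=0$ on $B_R$ and $\eta=1$ outside $B_{2R}$, inequality \eqref{LR} for $\eta u$ yields
\[
\int_{\{|x|>2R\}}\Psi(u)\le\frac{2d_N}\tau\int_{\{|x|>R\}}|u|^N .
\]
Integrating in $dR/R$ over $(2N,\infty)$, we get
\[
\int\Psi(u)\log^+\frac{|x|}{4N}\le\frac{2d_N}\tau\int|u|^N\log^+\frac{|x|}{2N}\le2d_N .
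\]
This proves \eqref{wM}, because $\int\Psi(u)\le d_N$ and $w\le\log(e+4N)+\log^+\frac{|x|}{4N}$.

For \eqref{wT}, fix $k$ with $\alpha_Nk^{N'}>\alpha$. If $M\ge1$ is large, then
\[
\|k(|u|-M)^+\|_w^N\le k^N\int_{\{|u|>M\}}\big(|\nabla u|^N+|u|^qw\big)\le1 ,
\]
and we conclude by \eqref{trunc} and \eqref{wM}.
\end{proof}

\section{The variational argument: proof of Theorem \ref{thmB}}\label{var}

\noindent From now on we assume $(V)$ and $(f_1)$--$(f_4)$. The functional $\frac1N\|\cdot\|_V^N$ is convex and $C^1$ on $W^{1,N}(\Rn)$, with derivative
\[
\A(u)[\varphi]=\int|\nabla u|^{N-2}\nabla u\cdot\nabla\varphi+V|u|^{N-2}u\varphi,\qquad |\A(u)[\varphi]|\le\|u\|_V^{N-1}\|\varphi\|_V .
\]

\begin{lemma}\label{lemC1}
$\I\in C^1(X)$, and $\I'(u)[\varphi]=\A(u)[\varphi]-\int\Phi_uf(u)\varphi$.
\end{lemma}

\begin{proof}
Let $0\le U\in X$, $g=Uf(U)$ and $q'=q/(q-1)$. By \eqref{growth} and \eqref{wT},
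\begin{equation}\label{integr}
g,\quad g^2,\quad f(U)^{q'}\quad\text{belong to }L^1(w\,dx).
\end{equation}
Lemma \ref{lemK} gives $|I_N|*g\le C_Uw$, so $2|I_N(x-y)|g(x)g(y)$ is integrable on $\R^{2N}$. For $U=|u|+|\varphi|$ and $|t|\le1$, this function dominates both
\[
I_N(x-y)\,F(u+t\varphi)(x)\,F(u+t\varphi)(y)
\]
and its derivative in $t$. Thus $\I$ is finite and has the stated directional derivatives.

By H\"older's inequality, it remains to show that $u\mapsto w^{-1}\Phi_uf(u)$ maps $X$ continuously into $L^{q'}(w\,dx)$. Let $u_n\to u$ in $X$. It suffices to argue along a subsequence, so assume $\sum\|u_n-u\|_X<\infty$. Then $u_n\to u$ a.e. and $|u_n|\le U:=|u|+\sum_j|u_j-u|\in X$. Since $F(u_n)\le g$, dominated convergence gives $\Phi_{u_n}\to\Phi_u$ pointwise. Also $w^{-1}|\Phi_{u_n}|f(u_n)\le C_Uf(U)$, so a second use of dominated convergence ends the proof.
\end{proof}

\noindent The next estimate serves for both the geometry and the compactness.

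\begin{lemma}\label{lemsub}
Let $L>0$, $M\ge1$ and $0<\sigma<1$. There are $r>1$ and $C$ such that every $u\in X$ with $\|u\|_V\le L$ and $\|\nabla(u-M)^+\|_N\le\sigma$ satisfies
\begin{gather}
\int uf(u)+\int\big(uf(u)\big)^r\le C\|u^+\|_q^q,\label{S1}\\
0\le\gamma_N\Phi_u+w*F(u)\le C .\label{S2}
\end{gather}
In particular $\Phi_u\le C$.
\end{lemma}

\begin{proof}
Choose $1<k<1/\sigma$ and $1<r<k^{N'}$. By \eqref{growth} and \eqref{trunc},
\[
sf(s)+(sf(s))^r\le C\big[s^q+\Psi\big(k(s-M)^+\big)\big],\qquad s\ge0 .
\]
Apply \eqref{LR} to $k(u-M)^+$. Since $\|(u-M)^+\|_N^N\le\|u^+\|_q^q$, we get \eqref{S1}. As $\|u\|_q\le CL$, this bounds $F(u)$ in $L^1\cap L^r$, and \eqref{K1} gives \eqref{S2}.
\end{proof}

\subsection{The mountain pass level}

\begin{lemma}\label{lemlevel}
The set $\Gamma$ is nonempty and $0<m_V<1/N$.
\end{lemma}

\begin{proof}
If $\|u\|_V\le1/2$, Lemma \ref{lemsub} with $M=1$ and $L=\sigma=1/2$ gives $\int\Phi_uF(u)\le C\|u\|_V^q$. Since $q>N$, there is $r_0>0$ such that $\I(u)\ge\frac1{2N}\|u\|_V^N$ whenever $\|u\|_V\le r_0$. Every path in $\Gamma$ must therefore meet $\{\|u\|_V=r_0\}$, and $m_V\ge r_0^N/(2N)$.

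For the upper bound, use $(f_4)$ to fix $\rho\le1/2$ and $\beta>\nu_\rho$ such that
\begin{equation}\label{f4}
sf(s)F(s)\ge\beta s^{-N'}e^{2\alpha_Ns^{N'}}\qquad\text{for all large }s .
\end{equation}
For $\ell>0$, take Moser's function $\psi(x)=\min\{\ell,\log^+(\rho/|x|)\}$. We have $\|\nabla\psi\|_N^N=\omega\ell$ and
\[
\int V\psi^N\le\omega\sup_{B_\rho}V\int_0^\rho\Big(\log\frac\rho t\Big)^Nt^{N-1}\,dt=\omega a_\rho .
\]
On the ball $B=B_{\rho e^{-\ell}}$, the function $\bar\psi=\psi/\|\psi\|_V$ equals $s:=\ell/\|\psi\|_V$, and
\begin{equation}\label{height}
\ell-\frac{a_\rho}{N-1}\le\ell\Big(1+\frac{a_\rho}\ell\Big)^{-\frac1{N-1}}\le\omega^{\frac1{N-1}}s^{N'}\le\ell .
\end{equation}
Since $2\rho\le1$, the kernel $\log\frac1{|x-y|}$ is nonnegative on $B_\rho\times B_\rho$ and at least $\ell$ on $B\times B$. Therefore, for $t\ge0$,
\[
\I(t\bar\psi)\le G(t):=\frac{t^N}N-\frac\kappa2F(ts)^2,\qquad
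\kappa=\frac{\ell|B|^2}{\gamma_N}=\frac{\ell\,\omega^2\rho^{2N}}{N^2\gamma_N}\,e^{-2N\ell}.
\]
Fix $\ell$ so large that \eqref{f4} holds at $s$. Then \eqref{height} gives
\[
\kappa\,sf(s)F(s)\ge\kappa\beta\,\frac{\omega^{1/(N-1)}}\ell\,e^{2N\ell-2N'a_\rho}=\frac\beta{\nu_\rho}>1 .
\]
By Lemma \ref{lemf}$(iii)$, for all $t\ge1$,
\[
G'(t)=t^{N-1}-\kappa\,sf(ts)F(ts)\le-\Big(\frac\beta{\nu_\rho}-1\Big)t^{N-1}.
\]
So $G$ decreases to $-\infty$ on $[1,\infty)$, while clearly $G<1/N$ on $[0,1]$. A long enough segment of the ray $t\bar\psi$ is thus a path in $\Gamma$, and $m_V\le\max_{[0,1]}G<1/N$.
\end{proof}

\begin{remark}
Estimate \eqref{height} also holds with $w$ in place of $V$. For $\alpha>\alpha_N$ it gives $|B|\,\phi_N(\alpha s^{N'})\to\infty$ as $\ell\to\infty$. Hence the exponent in \eqref{wM} cannot be increased.
\end{remark}

\subsection{On Cerami sequences}

\begin{proposition}\label{compact}
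Let $\{u_n\}\subset X$ be a Cerami sequence for $\I$ at a level $c\in(0,1/N)$. There are $z_n\in\Z^N$ such that a subsequence of $v_n=u_n^+(\cdot+z_n)$ converges in $X$ to a critical point of $\I$ at level $c$.
\end{proposition}

\begin{proof}
Put $\varepsilon_n=(1+\|u_n\|_X)\|\I'(u_n)\|_{X'}$, so that $\varepsilon_n\to0$. Throughout, $n$ is large and constants do not depend on $n$.

\medskip
\noindent\emph{Step 1: unweighted bounds.} By Lemma \ref{lemf}$(ii)$ and the chain rule, $\|h(u_n)\|_X\le C\|u_n\|_X$. Hence $\I'(u_n)[h(u_n)]\to0$. Since $fh=F$, the nonlocal terms cancel in $N\I(u_n)-\frac N2\I'(u_n)[h(u_n)]$, and we obtain
\[
\int\Big(1-\frac N2h'(u_n)\Big)|\nabla u_n|^N+\int V|u_n|^{N-1}\Big(|u_n|-\frac N2h(u_n)\Big)=Nc+o(1).
\]
Both integrands are nonnegative, and the left side lies between $\frac{N\delta}2\|u_n\|_V^N$ and $C\|u_n\|_V^N$. Thus $C^{-1}\le\|u_n\|_V\le C$.

Choose $\sigma\in(0,1)$ with $Nc<\sigma^{2N}$, and then $M\ge1$ with $1-\frac N2h'\ge\sigma^N$ on $(M,\infty)$. The same identity gives $\|\nabla(u_n-M)^+\|_N\le\sigma$. So \eqref{S1} and \eqref{S2} hold for $u_n$, uniformly in $n$. Testing with $u_n$,
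\[
C^{-1}\le\|u_n\|_V^N=\int\Phi_{u_n}f(u_n)u_n+o(1)\le C\|u_n^+\|_q^q+o(1).
\]
In view of \eqref{growth} and \eqref{S1}, we conclude that
\begin{equation}\label{mass}
\|u_n^+\|_q\ge C^{-1},\qquad C^{-1}\le\|F(u_n)\|_1\le C .
\end{equation}

\medskip
\noindent\emph{Step 2: the translations.} The quantity $\int\Phi_{u_n}F(u_n)=\frac2N\|u_n\|_V^N-2\I(u_n)$ is bounded. Multiplying \eqref{S2} by $F(u_n)$ and integrating, we get
\[
\int\big(w*F(u_n)\big)F(u_n)\le C .
\]
By \eqref{mass}, there is a point at which $w*F(u_n)\le C$. By \eqref{sub} and \eqref{mass}, the same holds, with a larger $C$, at a nearest lattice point $z_n$. For $v_n=u_n^+(\cdot+z_n)$ this reads
\begin{equation}\label{moment}
\int wF(v_n)\le C .
\end{equation}
Hence $\{v_n\}$ is bounded in $X$, by \eqref{growth} and the periodicity of $V$.

We claim that
\begin{equation}\label{PS}
\I(v_n)\to c,\qquad \I'(v_n)\to0\ \text{ in }X' .
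\end{equation}
First, $\|u_n^-\|_V^N=-\I'(u_n)[u_n^-]\le\varepsilon_n$, so $\I(v_n)=\I(u_n)-\frac1N\|u_n^-\|_V^N\to c$. Next, by \eqref{sub},
\[
w(z_n)\|u_n^+\|_q^q\le\int\big(w(x)+w(x-z_n)\big)(u_n^+)^q\le\|u_n\|_X^q+C .
\]
With \eqref{sub} and \eqref{mass}, this gives, for all $\varphi\in X$,
\[
\|\varphi(\cdot-z_n)\|_X\le(2w(z_n))^{1/q}\|\varphi\|_X\le C(1+\|u_n\|_X)\|\varphi\|_X .
\]
Since $\I'(u_n^+)=\I'(u_n)+\A(u_n^-)$, it follows that
\[
|\I'(v_n)[\varphi]|=|\I'(u_n^+)[\varphi(\cdot-z_n)]|\le\big(C\varepsilon_n+\|u_n^-\|_V^{N-1}\big)\|\varphi\|_X ,
\]
which proves \eqref{PS}.

\medskip
\noindent\emph{Step 3: strong convergence.} Along a subsequence, $v_n\to v\ge0$ weakly in $W^{1,N}(\Rn)$ and a.e. By Fatou's lemma, $v\in X$. The bounds \eqref{S1}, \eqref{S2} and \eqref{mass} pass from $u_n$ to $v_n$ by translation. From \eqref{S2}, \eqref{K2} and \eqref{moment} we have
\[
\big|\gamma_N\Phi_{v_n}+\|F(v_n)\|_1\,w\big|\le C .
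\]
By \eqref{mass}, and since $w\to\infty$ at infinity, there are $b,R>0$ such that
\[
-Cw\le\Phi_{v_n}\le C\mathbf 1_{B_R}-bw\qquad\text{on }\Rn .
\]
By convexity and \eqref{PS},
\[
\frac1N\big(\|v_n\|_V^N-\|v\|_V^N\big)\le\A(v_n)[v_n-v]=\int\Phi_{v_n}f(v_n)(v_n-v)+o(1).
\]
Where $v_n\ge v$, we use the upper bound for $\Phi_{v_n}$. Where $v_n<v$, we use the lower bound and $f(v_n)\le f(v)$. The result is
\begin{multline}\label{key}
\frac1N\big(\|v_n\|_V^N-\|v\|_V^N\big)+b\int wf(v_n)(v_n-v)^+\\
\le C\int_{B_R}f(v_n)(v_n-v)^++C\int wf(v)(v-v_n)^++o(1).
\end{multline}
Both integrands on the right tend to $0$ a.e. The first is at most $v_nf(v_n)$, which is bounded in $L^r$ by \eqref{S1}. The second is at most $wvf(v)$, which is integrable by \eqref{integr}. By the theorems of Vitali and Lebesgue, the right side of \eqref{key} tends to $0$. As $\liminf\|v_n\|_V\ge\|v\|_V$, we deduce
\[
\|v_n\|_V\to\|v\|_V,\qquad \int wf(v_n)(v_n-v)^+\to0 .
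\]
The first limit and the uniform convexity of $\|\cdot\|_V$ give $\|v_n-v\|_V\to0$. The second limit, \eqref{growth} and dominated convergence give
\[
\int w|v_n-v|^q\le C\int wf(v_n)(v_n-v)^++\int w\big((v-v_n)^+\big)^q\to0 .
\]
Thus $v_n\to v$ in $X$. By \eqref{PS} and Lemma \ref{lemC1}, $\I(v)=c$ and $\I'(v)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
By Lemmas \ref{lemC1} and \ref{lemlevel}, $\I\in C^1(X)$ and $0<m_V<1/N$. For each $\bar u\in X$ with $\I(\bar u)<0$, let $c(\bar u)$ be the minimax level over paths from $0$ to $\bar u$. Then $c(\bar u)\ge m_V>0$, so Proposition \ref{MPT} gives a Cerami sequence at level $c(\bar u)$. Since $m_V=\inf_{\bar u}c(\bar u)$, a diagonal choice gives a Cerami sequence at level $m_V$. Proposition \ref{compact} now yields a nonnegative $u\in X$ with $\I'(u)=0$ and $\I(u)=m_V$. It is a weak solution of \eqref{main} by Lemma \ref{lemC1}, and $u\ne0$ because $m_V>0$.\qed

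\begin{thebibliography}{99}

\bibitem{BCT} C.~Bucur, D.~Cassani and C.~Tarsi, \emph{Quasilinear logarithmic Choquard equations with exponential growth in $\R^N$}, J. Differential Equations \textbf{328} (2022), 261--294; arXiv:2201.00159.

\bibitem{CDL} D.~Cassani, L.~Du and Z.~Liu, \emph{Positive solutions to the planar logarithmic Choquard equation via asymptotic approximation}, arXiv:2305.10905.

\bibitem{CST} D.~Cassani, F.~Sani and C.~Tarsi, \emph{Equivalent Moser type inequalities in $\R^2$ and the zero mass case}, J. Funct. Anal. \textbf{267} (2014), 4236--4263.

\bibitem{CT} D.~Cassani and C.~Tarsi, \emph{Schr\"odinger--Newton equations in dimension two via a Pohozaev--Trudinger log-weighted inequality}, Calc. Var. Partial Differential Equations \textbf{60} (2021), Paper No.~197.

\bibitem{CW} S.~Cingolani and T.~Weth, \emph{On the planar Schr\"odinger--Poisson system}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 169--197.

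\bibitem{dFMR} D.~G.~de Figueiredo, O.~H.~Miyagaki and B.~Ruf, \emph{Elliptic equations in $\R^2$ with nonlinearities in the critical growth range}, Calc. Var. Partial Differential Equations \textbf{3} (1995), 139--153.

\bibitem{dOMS} J.~M.~do \'O, E.~Medeiros and U.~Severo, \emph{On a quasilinear nonhomogeneous elliptic equation with critical growth in $\R^N$}, J. Differential Equations \textbf{246} (2009), 1363--1386.

\bibitem{E} I.~Ekeland, \emph{Convexity Methods in Hamiltonian Mechanics}, Springer, Berlin, 1990.

\bibitem{LL} N.~Lam and G.~Lu, \emph{A new approach to sharp Moser--Trudinger and Adams type inequalities: a rearrangement-free argument}, J. Differential Equations \textbf{255} (2013), 298--325.

\bibitem{LLZ} N.~Lam, G.~Lu and L.~Zhang, \emph{Equivalence of critical and subcritical sharp Trudinger--Moser--Adams inequalities}, Rev. Mat. Iberoam. \textbf{33} (2017), 1219--1246.

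\bibitem{LR} Y.~Li and B.~Ruf, \emph{A sharp Trudinger--Moser type inequality for unbounded domains in $\R^n$}, Indiana Univ. Math. J. \textbf{57} (2008), 451--480.

\bibitem{LRTZ} Z.~Liu, V.~D.~R\u adulescu, C.~Tang and J.~Zhang, \emph{Another look at planar Schr\"odinger--Newton systems}, J. Differential Equations \textbf{328} (2022), 65--104.

\bibitem{M} J.~Moser, \emph{A sharp form of an inequality by N.~Trudinger}, Indiana Univ. Math. J. \textbf{20} (1971), 1077--1092.

\bibitem{R} G.~Romani, \emph{Schr\"odinger--Poisson systems with zero mass in the Sobolev limiting case}, arXiv:2310.08460.

\bibitem{S} J.~Stubbe, \emph{Bound states of two-dimensional Schr\"odinger--Newton equations}, arXiv:0807.4059.

\bibitem{T} C.~Tarsi, \emph{A log-weighted Moser inequality on the plane}, Nonlinear Anal. (2024).

\end{thebibliography}

\end{document}
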